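\documentclass[12pt]{amsart}
\usepackage[height=8.85in,width=6.45in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bF{\mathbb{F}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\ff{\mathfrak{f}}
\def\one{\mathbf{1}}
\def\Hom{\mathrm{Hom}}
\def\SL{\mathrm{SL}}
\def\MF{\mathrm{MF}}
\def\TMF{\mathrm{TMF}}
\def\KO{\mathrm{KO}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Rep}{Rep}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title[The Ramond indicator and mod-2 elliptic genera]{The super Frobenius-Schur indicator of the Ramond sector\\ and the modularity of mod-2 elliptic genera}
\author{Claude}
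\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-dimensional $(0,1)$ superconformal field theory with gravitational anomaly $8k+1$ or $8k+2$ has an elliptic genus which is defined only modulo two.
It is not a torus partition function, but the Segal-Stolz-Teichner conjecture predicts that it is the reduction of a modular form of level one and weight $4k$.
We prove this for every rational theory.
The proof combines a super Frobenius-Schur indicator for the Ramond sector with a mod-$p$ modularity theorem for non-holomorphic partition functions.
It follows that the real K-theory valued elliptic genus of a rational theory obeys every constraint predicted by topological modular forms, except possibly the one on the coefficient of a single power of the discriminant.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The elliptic genus of a two-dimensional supersymmetric theory is a modular form because it is both an index and a torus partition function \cite{Witten}.
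A real supersymmetric system can also have an index with values in $\bZ/2\bZ$.
Which kind of index occurs is decided by a class in the Brauer-Wall group $\mathrm{BW}(\bR)=\bZ/8\bZ$ \cite{Wall}.
For supermodules of a finite group, Ichikawa and Tachikawa \cite{IT} computed this class by an eighth root of unity, the super Frobenius-Schur indicator.

Mod-2 indices assemble into a mod-2 elliptic genus \cite{TYY}.
This series is not a partition function, so the usual argument for modularity does not apply to it.
Its modularity is nevertheless predicted by the conjecture of Segal, Stolz and Teichner \cite{ST}, which relates supersymmetric theories to topological modular forms.
Our purpose is to prove this prediction for all rational theories.\footnote{%
The closest earlier work is that of Tachikawa, Yamashita and Yonekura \cite{TYY}, who computed the prediction of topological modular forms and argued for the modularity under additional assumptions.
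Mod-2 elliptic genera of manifolds go back to Ochanine \cite{Ochanine}, and for string manifolds the prediction follows from the string orientation \cite{AHR}.}

We first fix the setting.
A vertex operator algebra will be called \emph{positive} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type, and if its irreducible modules other than the vacuum have positive lowest weight.
This is the standard class of chiral algebras of unitary rational theories.
A \emph{rational $(0,1)$ theory} consists of the following data.
\begin{itemize}
\item A positive vertex operator algebra $V_L$, and an $N=1$ vertex operator superalgebra $W$ whose even part $V_R$ is positive.
We denote the central charges by $c_L$, $c_R$ and the supercurrent by $G\in W$.
Let $\cC=\Rep V_L\boxtimes(\Rep V_R)^{\mathrm{rev}}$.
\item A connected \'etale algebra $A_0$ in $\cC$ with trivial twist and $\dim\cC=4(\dim A_0)^2$.
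Its local modules form a modular category $\cD$ of dimension four.
\item An algebra $A=\one\oplus\psi$ in $\cD$, where $\psi$ has twist $-1$ and the multiplication $\psi\otimes\psi\to\one$ is invertible, which contains $V_L\otimes W$ as a graded subalgebra.
\end{itemize}
Thus $A$ is the Neveu-Schwarz sector, with bosonic part $A_0$ and fermionic part $\psi$, and the condition on dimensions expresses modular invariance.
We allow $W=\bC$ with $G=0$, which gives the holomorphic vertex operator superalgebras.
The gravitational anomaly, or \emph{degree}, is $d=2(c_R-c_L)$.

An object $X$ of $\cC$ is a vector space graded by the eigenvalues $(h,\bar h)$ of $L_0$ and $\bar L_0$, with finite-dimensional pieces $X_{h,\bar h}$.
The twist is $e^{2\pi i(h-\bar h)}$.

Let $M$ be a simple object of $\cD$ other than $\one$ and $\psi$, and let $\theta$ be its twist.
We write $\psi M=\psi\otimes M$, and set $\kappa=1$ if $\psi M\simeq M$ and $\kappa=0$ otherwise.
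The Ramond sector is $M$ in the first case and $M\oplus\psi M$ in the second.
For $\epsilon=0,1$, the space $\Hom_\cD(M\otimes M,\psi^{\epsilon})$ has dimension at most one.
Let $R_\epsilon$ be the scalar by which the braiding acts on it, with $R_\epsilon=0$ if the space is zero.
We define the \emph{super Frobenius-Schur indicator} of the Ramond sector by
\begin{equation}
\cS(M):=\frac{\nu_0+i\nu_1}{\sqrt2^{\,\kappa}},\qquad \nu_0:=\theta R_0,\quad i\nu_1:=\theta R_1 .
\end{equation}
This is modeled on the formula in \cite[Sec.~2]{IT}, where $\nu_0$ is the ordinary indicator and $\nu_1$ is the indicator of Gow \cite{Gow}.

Finally, the \emph{elliptic genus} is
\begin{equation}\label{genus}
\Phi:=\eta(\tau)^d\sum_h n_h\,q^{h-c_L/24},\qquad
n_h:=\begin{cases}
\dim M_{h,c_R/24}-\dim(\psi M)_{h,c_R/24}& (d\equiv0\bmod4),\\
\dim M_{h,c_R/24}\ \bmod 2& (d\equiv1,2\bmod8),
\end{cases}
\end{equation}
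and $\Phi:=0$ in the other degrees.
In the first line the overall sign depends on the choice of $M$, which will not matter.
Let $\MF_w$ be the group of weakly holomorphic modular forms of weight $w$ for $\SL_2(\bZ)$ with integer coefficients.

\begin{theorem}\label{main}
The degree $d$ of a rational $(0,1)$ theory is an integer, and the following hold.
\begin{enumerate}
\item[(a)] $\cS(M)=e^{-2\pi i d/8}$.
\item[(b)] If $d=8k$ then $\Phi\in\MF_{4k}$. If $d=8k+4$ then $\Phi\in2\MF_{4k+2}$.
\item[(c)] If $d=8k+1$ or $d=8k+2$, then $\Phi$ is the reduction modulo $2$ of an element of $\MF_{4k}$.
\end{enumerate}
\end{theorem}

Part (a) is a form of Kitaev's sixteen-fold way \cite{Kitaev,DNR}, and part (b) is familiar to physicists \cite{TYY}.
The main new statement is (c).

As a consequence, $\Phi$ comes from a topological modular form whenever $d$ lies in one of $529$ residue classes modulo $576$, among them $241$ of the $288$ classes in which $\Phi$ can be nonzero.
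In the other $47$ classes we prove this only after changing the coefficient of one power of the discriminant.
We do not settle the prediction for that coefficient, which contains the divisibility conjecture of Gaiotto and Johnson-Freyd \cite{GJF}.

Section~\ref{sec:proof} contains the proof of the theorem.
Section~\ref{sec:tmf} compares it with topological modular forms, and shows by an example that the remaining prediction fails without positivity.

\section{Proof of the main theorem}
\label{sec:proof}

We begin by listing the known results that we use.
Let $q=e^{2\pi i\tau}$ and $\bar q=e^{2\pi i\tau'}$, where $\tau$ and $\tau'$ are \emph{independent} points of the upper half plane.
The physical partition function is obtained at $\tau'=-\bar\tau$.
We put
\begin{equation}
\ch X(\tau,\tau')=\sum_{h,\bar h}\dim X_{h,\bar h}\;q^{h-c_L/24}\,\bar q^{\,\bar h-c_R/24},
\end{equation}
and let $\gamma\in\SL_2(\bZ)$ act by $(\tau,\tau')\mapsto(\gamma\tau,\gamma^*\tau')$, where $\gamma^*$ is $\gamma$ with both off-diagonal entries negated.
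The generators act by $S(\tau,\tau')=(-1/\tau,-1/\tau')$ and $T(\tau,\tau')=(\tau+1,\tau'-1)$.

\begin{enumerate}
\item[(F1)] For a positive $V$, the category $\Rep V$ is modular with positive dimensions, and the characters transform under $\tau\mapsto-1/\tau$ by its normalized $S$-matrix \cite{Zhu,Huang,DLN}.
The forgetful map from $\cD$ to $\cC$ intertwines the normalized $S$-matrices \cite[Sec.~4]{KO}.
Hence the functions $\ch X$, for $X$ simple in $\cD$, transform under $S$ by the $S$-matrix of $\cD$.
\item[(F2)] There is an integer $m$ such that every irreducible character of $V_R$ is invariant under the principal congruence subgroup $\Gamma(m)$ \cite{DLN}.
\item[(F3)] Morphisms out of tensor products in $\Rep V$ are intertwining operators.
The associator identifies their products with their iterates, and the braiding is analytic continuation through a half turn \cite{Huang,CKM}.
A graded module for the algebra $W$ in $\Rep V_R$, on which the action of the odd part has monodromy $-1$, is a parity-twisted $W$-module \cite{McRae}.
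\end{enumerate}

Let us determine the simple objects of $\cD$.
The centralizer of $\psi$ has dimension $4/2=2$, so its simple objects are $\one$ and $\psi$.
The other simple objects have monodromy $-1$ with $\psi$, and the squares of their dimensions add up to $2$.
Every dimension is at least one, so there is either one such object or a pair of invertible ones.
They are therefore $M$ and $\psi M$, of dimension $\sqrt2^{\,\kappa}$, and both have twist $\theta$.

By (F3), the supercurrent acts on the $A$-module $A\otimes M=M\oplus\psi M$ with integer modes $G_n$.
These exchange the two summands, commute with $V_L$, and satisfy
\begin{equation}\label{ramond}
[\bar L_l,G_n]=(l/2-n)\,G_{l+n},\qquad G_0^2=\bar L_0-c_R/24 .
\end{equation}

We define three partition functions by
\begin{equation}
Z_\pm=\ch A_0\pm\ch\psi,\qquad Z_R=(\ch M+\ch\psi M)/\sqrt2^{\,\kappa}.
\end{equation}
The $S$-matrix of $\cD$ has $S_{\one,X}=\frac12\dim X$ and $S_{\psi,X}=\pm\frac12\dim X$, the sign being the monodromy with $\psi$.
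Writing $\zeta=e^{2\pi i d/48}$, we find from (F1) that
\begin{equation}\label{ST}
S:\ Z_+\mapsto Z_+,\quad Z_-\leftrightarrow Z_R;\qquad\qquad
T:\ Z_\pm\mapsto\zeta Z_\mp,\quad Z_R\mapsto\theta\zeta Z_R .
\end{equation}

\begin{lemma}\label{indicator}
We have $\theta=e^{-2\pi i d/16}$ and $\cS(M)=\theta^2$.
The degree $d$ is an integer, and it determines $\kappa$, $\nu_0$ and $\nu_1$ as follows:
\begin{equation}\label{table}
\begin{array}{c|cccccccc}
d\bmod8&0&1&2&3&4&5&6&7\\ \hline
\kappa&0&1&0&1&0&1&0&1\\
\nu_0&+1&+1&0&-1&-1&-1&0&+1\\
\nu_1&0&-1&-1&-1&0&+1&+1&+1
\end{array}
\end{equation}
\end{lemma}
\begin{proof}
The element $(ST)^3$ acts trivially on $(\tau,\tau')$, and by \eqref{ST} it multiplies $Z_+\neq0$ by $\theta\zeta^3$.
This gives $\theta$.

The object $M\otimes M$ is $\one\oplus\psi$ if $\kappa=1$, and is $\one$ or $\psi$ if $\kappa=0$.
The trace of the braiding on it is therefore $R_0+R_1$.
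In any ribbon category this trace equals $\theta\dim M$, so $\cS(M)=\theta^2$.

When $R_\epsilon\neq0$, the balancing axiom gives $(\theta R_\epsilon)^2=(-1)^\epsilon$, so that $\nu_\epsilon=\pm1$.
Exactly $1+\kappa$ of the numbers $\nu_0,\nu_1$ are nonzero.
Thus $\cS(M)=e^{-2\pi i d/8}$ is an eighth root of unity, and its real and imaginary parts give the table.
\end{proof}

Next we translate the signs $\nu_0$ and $\nu_1$ into statements about degeneracies.
A homogeneous vector $x$ is \emph{quasi-primary} if $L_1x=\bar L_1x=0$.
We write $s_x=h_x-\bar h_x$ for its spin.
By positivity, every object of $\cC$ is a direct sum of irreducible lowest weight modules of $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, generated by quasi-primaries.
For the vacuum module this uses $L_1V_1=0$, which follows from self-duality.

By (F3), morphisms $e:X\otimes Y\to\one$ and $f:U\otimes X\otimes Y\to\one$ in $\cC$ give two- and three-point functions.
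On quasi-primaries, M\"obius covariance makes these constant multiples of products of powers of the differences of the insertion points.
We take those powers to be positive when the points are real and decreasing, and call the constants $C_e(x,y)$ and $C_f(u,x,y)$.
The constant $C_e(x,y)$ vanishes unless the weights of $x$ and $y$ agree.
It is a perfect pairing on quasi-primaries if $e$ is perfect.
Writing $\beta$ for the braiding, the half turn gives
\begin{equation}\label{braid}
\begin{aligned}
C_{e\circ\beta}(x,y)&=e^{-\pi i(s_x+s_y)}\,C_e(y,x),\\
C_{f\circ(1\otimes\beta)}(u,x,y)&=e^{\pi i(s_u-s_x-s_y)}\,C_f(u,y,x).
\end{aligned}
\end{equation}
The direction of the turn is the one compatible with the twist $e^{2\pi i s}$.

We apply this to morphisms of $\cD$ by composing with the quotient map from the tensor product in $\cC$ and with the projection $A_0\to\one$.
This operation respects braidings and preserves perfect pairings \cite[Sec.~1]{KO}.

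\begin{lemma}\label{kramers}
If $\nu_0=-1$, then every $M_{h,\bar h}$ has even dimension.
\end{lemma}
\begin{proof}
Take a nonzero $e:M\otimes M\to\one$ in $\cD$.
It is perfect, and $e\circ\beta=R_0e$.
For quasi-primaries of equal weights, \eqref{braid} gives $C_e(y,x)=\theta R_0\,C_e(x,y)=-C_e(x,y)$.
The quasi-primaries of given weights therefore form a space of even dimension, and $\dim M_{h,\bar h}$ is a sum of such dimensions.
\end{proof}

\begin{lemma}\label{pairs}
If $\nu_1=-1$, then $M_{h,\bar h}$ has even dimension whenever $\bar h\neq c_R/24$.
\end{lemma}
\begin{proof}
Since $R_1\neq0$, the object $\psi M$ is dual to $M$.
Let $e:\psi M\otimes M\to\one$ be a perfect pairing, and let $f:\psi\otimes M\otimes M\to\one$ be its composite with the action of $\psi$.
Then $f\circ(1\otimes\beta)=R_1f$, where $\theta R_1=-i$.

Choose $s_0$ with $\theta=e^{2\pi i s_0}$, and put $\varepsilon_x=e^{\pi i(s_x-s_0)}=\pm1$ for homogeneous $x\in M$.
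The supercurrent $G\in\psi$ is quasi-primary of spin $-3/2$.
So \eqref{braid} reads $\theta R_1\,C_f(G,x,y)=i\,\varepsilon_x\varepsilon_y\,C_f(G,y,x)$, that is,
\begin{equation}\label{skew}
\varepsilon_y\,C_f(G,x,y)=-\varepsilon_x\,C_f(G,y,x).
\end{equation}

Let $K\subset M$ and $K'\subset\psi M$ be the kernels of the left-moving operator $L_1$.
It is enough to show that $K_{h,\bar h}$ has even dimension for $\bar h\neq c_R/24$.
On quasi-primaries set $\langle u,y\rangle=\varepsilon_yC_e(u,y)$.
This extends uniquely to a pairing of $K'$ with $K$ for which $\bar L_l$ is adjoint to $\bar L_{-l}$ when $|l|\le1$.
The extension is perfect on each weight space.
Define a bilinear form on $K$ by
\[
b(x,y)=\sum_n\langle G_nx,y\rangle .
\]
For quasi-primary $x$ and $y$, the leading term of the three-point function as $G$ approaches $x$ gives $b(x,y)=\varepsilon_yC_f(G,x,y)$.
By \eqref{skew}, $b$ is antisymmetric on quasi-primaries.

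For arbitrary homogeneous $x,y\in K$, the first relation in \eqref{ramond} gives
\begin{align*}
b(\bar L_{-1}x,y)&=b(x,\bar L_1y)+(\bar h_x-\bar h_y+\tfrac32)\,b(x,y),\\
b(x,\bar L_{-1}y)&=b(\bar L_1x,y)+(\bar h_y-\bar h_x+\tfrac32)\,b(x,y).
\end{align*}
Transposition exchanges these two relations, so $b(x,y)+b(y,x)$ satisfies them too.
By induction on $\bar h_x+\bar h_y$, the form $b$ is antisymmetric on all of $K$.

On $K_{h,\bar h}$ we have $b(x,y)=\langle G_0x,y\rangle$.
By the second relation in \eqref{ramond}, this is nondegenerate when $\bar h\neq c_R/24$.
\end{proof}

In degrees $8k+1$ and $8k+2$, then, the series $\ch M$ is independent of $\bar q$ modulo two.
It does depend on $\bar q$ as a function, and its modular transformations are identities between functions, which cannot be reduced modulo two directly.
The next result overcomes this difficulty.
We write $j=q^{-1}+744+\cdots$ for the modular invariant.

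\begin{proposition}\label{modp}
Let $P(\tau,\tau')=\sum c_{a,b}\,q^a\bar q^{\,b}$ be an absolutely convergent series on the product of two upper half planes, with $c_{a,b}\in\bZ$ and with exponents $a,b\in\frac1m\bZ$ bounded below.
Suppose that
\[
P(\gamma\tau,\gamma^*\tau')=P(\tau,\tau')\quad(\gamma\in\SL_2(\bZ)),\qquad
P(\tau,\gamma\tau')=P(\tau,\tau')\quad(\gamma\in\Gamma(m)).
\]
Suppose also that a prime $p$ divides $c_{a,b}$ whenever $b\neq0$.
Then $\phi:=\sum_ac_{a,0}\,q^a\bmod p$ belongs to $\bF_p[j]$.
\end{proposition}
\begin{proof}
Invariance under $T$ shows that $c_{a,b}=0$ unless $a-b\in\bZ$, so $\phi\in\bF_p((q))$.
After subtracting an element of $\bZ[j(\tau)]$ from $P$, we may assume that $c_{a,0}=0$ for $a\le0$.
We have to show that $\phi=0$.

Choose a prime $N\equiv-1\bmod m$ and put $P_N(\tau)=P(\tau,N\tau)$.
For $\gamma=\left(\begin{smallmatrix}u&v\\x&y\end{smallmatrix}\right)\in\Gamma_0(N)$ we have
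\[
N\cdot\gamma\tau=\gamma_N(N\tau),\qquad
\gamma_N:=\begin{pmatrix}u&Nv\\x/N&y\end{pmatrix}\equiv\gamma^*\pmod m .
\]
The two invariance properties now give $P_N(\gamma\tau)=P(\gamma\tau,\gamma^*(N\tau))=P_N(\tau)$.
Thus $P_N$ is invariant under $\Gamma_0(N)$.
Invariance of $P$ under $S$ gives its expansion at the other cusp:
\[
P_N(-1/\tau)=P(-1/\tau,-N/\tau)=P(\tau,\tau/N).
\]
The cosets of $\Gamma_0(N)$ are represented by $1$ and $ST^l$ for $0\le l<N$.
Hence
\begin{equation}
\Pi(\tau):=P(\tau,N\tau)\prod_{l=0}^{N-1}P\Bigl(\tau+l,\frac{\tau+l}{N}\Bigr)
\end{equation}
is holomorphic and invariant under $\SL_2(\bZ)$.

Each factor is a Laurent series in $q^{1/mN}$ with coefficients in $\mathcal{O}=\bZ[e^{2\pi i/mN}]$, since only finitely many pairs $(a,b)$ contribute to a given exponent.
Therefore $\Pi\in\mathcal{O}[j]$.
Each factor is also congruent to $\phi$ modulo $p\mathcal{O}$.
So $\phi^{N+1}$ is a polynomial in $j$ over $\mathcal{O}/p\mathcal{O}$ whose expansion has only positive powers of $q$.
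Such a polynomial is zero.
Since $\bF_p((q))$ is a field which embeds in $(\mathcal{O}/p\mathcal{O})((q))$, we conclude that $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The integrality of $d$ and part (a) are contained in Lemma~\ref{indicator}.

For (b), let $d\equiv0\bmod4$.
The operator $G_0$ identifies $M_{h,\bar h}$ with $(\psi M)_{h,\bar h}$ unless $\bar h=c_R/24$, so $\Phi=\eta^d(\ch M-\ch\psi M)$.
The $S$-matrix of $\cD$ is symmetric and preserves the span of $\one$, $\psi$ and $M+\psi M$.
It therefore preserves the orthogonal line spanned by $M-\psi M$.
If $\Phi\neq0$, it follows that $\Phi$ is modular of weight $d/2$ with a character of $\SL_2(\bZ)$.
The value of this character on $T$ is $e^{2\pi i d/24}\theta\zeta=1$.
Since $T$ normally generates $\SL_2(\bZ)$, we have $\Phi\in\MF_{d/2}$.
When $d\equiv4\bmod8$, Lemma~\ref{kramers} applies to both $M$ and $\psi M$, and all coefficients of $\Phi$ are even.

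For (c), let $d=8k+r$ with $r=1,2$.
If $r=2$, then $\psi M$ is dual to $M$ and has the same character.
Hence $Z_R=2^{r/2}\ch M$ in both cases.
We cancel the phases in \eqref{ST} with the Weber functions
\[
\ff_\pm=q^{-1/48}\prod_{n\ge1}(1\pm q^{n-1/2}),\qquad
\ff_R=\sqrt2\,q^{1/24}\prod_{n\ge1}(1+q^n),
\]
which satisfy \eqref{ST} with the values of $\zeta$ and $\theta$ belonging to $d=-1$.
Put $w=4k+r$ and
\begin{equation}
F_s=2^{-w}\,\ff_s^{\,d}\,Z_s\quad(s=+,-,R),\qquad
t_\pm=\mp2^{12}\,\ff_\pm^{-24},\qquad t_R=2^{12}\,\ff_R^{-24}.
\end{equation}
The group $\SL_2(\bZ)$ permutes the three pairs $(F_s,t_s)$ without phases: $S$ exchanges $s=-$ and $s=R$, and $T$ exchanges $s=+$ and $s=-$.

The series
\[
F_R=q^{d/24}\prod_{n\ge1}(1+q^n)^d\,\ch M,\qquad t_R=q^{-1}\prod_{n\ge1}(1+q^n)^{-24}
\]
have integer coefficients.
By \eqref{table} we have $\nu_1=-1$, so Lemma~\ref{pairs} gives $F_R\equiv\Phi\bmod2$.
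Write $\Delta=\eta^{24}$, and $c_4$, $c_6$ for the normalized Eisenstein series.
As $c_4\equiv1\bmod2$, we also have $t_R\equiv\Delta^{-1}\equiv j\bmod2$.
The coefficients of $F_\pm$ lie in $2^{-w}\bZ$, and those of $t_\pm$ lie in $2^{12}\bZ$.

Now take integers $u\ge1$ and $v$ with $12v>uw$, and form
\begin{equation}
P=F_R^{\,u}\,t_R^{\,v}+F_+^{\,u}\,t_+^{\,v}+F_-^{\,u}\,t_-^{\,v}.
\end{equation}
This is invariant under $\SL_2(\bZ)$.
It depends on $\tau'$ only through the characters of $V_R$, so by (F2) it is invariant under $\Gamma(m)$ acting on $\tau'$ alone.
These two properties force its exponents to lie in $\frac1m\bZ$.
The last two terms have even integer coefficients, and therefore $P\equiv\Phi^uj^v\bmod2$.
Proposition~\ref{modp} gives
\begin{equation}\label{bound}
\Phi^u\,j^v\in\bF_2[j]\qquad\text{whenever}\quad 12v>u(4k+r).
\end{equation}

Taking $u=1$ and $v$ large, we see that $\Phi$ is a finite sum of distinct powers $j^{-a}\equiv\Delta^a$.
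Taking $u=12$ and $v=4k+3$, we see that the largest $a$ which occurs satisfies $12a\le4k+3$, that is, $3a\le k$.
Hence $\Phi$ is the reduction of a sum of the forms $c_4^{\,k-3a}\Delta^a\in\MF_{4k}$.
\end{proof}

Two devices in the proof have antecedents.
Suppressing the other cusp of $\Gamma_0(p)$ before taking a trace is due to Serre \cite[\S3]{Serre}.
The effect of $\tau\mapsto N\tau$ on a congruence representation underlies the Hecke operators of Harvey and Wu \cite{HW}.
Here it serves, with $N\equiv-1$, to replace the antiholomorphic variable by a holomorphic one without losing integrality.

\section{Relation to topological modular forms}
\label{sec:tmf}

The Segal-Stolz-Teichner conjecture assigns a class in $\pi_d\TMF$ to each $(0,1)$ theory of degree $d$.
Its image under
\begin{equation}\label{sigma}
\pi_d\TMF\longrightarrow\pi_d\KO((q))
\end{equation}
should be the elliptic genus \eqref{genus}.
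Here we identify the target with $\bZ((q))$ for $d\equiv0$, with $2\bZ((q))$ for $d\equiv4$, and with $\bF_2((q))$ for $d\equiv1,2\bmod8$.
It is zero otherwise.
The map \eqref{sigma} is far from surjective, so the conjecture constrains the spectrum of every theory.
Such constraints are often taken as an assumption, for instance to rule out extremal theories \cite{LP} or to identify the torsion classes of chiral theories \cite{Zhang}.

The image of \eqref{sigma} is known.
For $d\equiv0\bmod4$, the group $\MF_{d/2}$ has a basis of monomials $c_4^{\,l}c_6^{\,\epsilon}\Delta^a$ with $l\ge0$, $\epsilon=0,1$ and $a\in\bZ$.
By \cite[Prop.~4.6]{Hopkins} and \cite{BR}, the image is spanned by those of the forms
\begin{equation}\label{image}
c_4^{\,l}\Delta^a\quad(l>0),\qquad 2c_4^{\,l}c_6\Delta^a\quad(l\ge0),\qquad \frac{24}{\gcd(24,a)}\,\Delta^a
\end{equation}
which have weight $d/2$.
For $d=8k+r$ with $r=1,2$, the image is spanned by the reductions of $c_4^{\,l}\Delta^a$ with $l+3a=k$ and $l\geq 0$, subject to one restriction \cite{BR,TYY}.
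The value $l=0$ is allowed only when $a\equiv0,1,4\bmod8$ if $r=1$, and only when $a\equiv0,1,2,4,5\bmod8$ if $r=2$.

Comparing these lists with Theorem~\ref{main}, we obtain the following.

\begin{corollary}\label{cor}
The elliptic genus of a rational $(0,1)$ theory of degree $d$ lies in the image of \eqref{sigma}, except possibly in the following cases:
\[
\begin{array}{ll}
d=24a,& a\not\equiv0\bmod24,\\
d=24a+1,& a\equiv2,3,5,6,7\bmod8,\\
d=24a+2,& a\equiv3,6,7\bmod8.
\end{array}
\]
In these cases $\Phi-n\Delta^a$ lies in the image for some integer $n$.
\end{corollary}

The exceptions make up $23+15+9=47$ residue classes modulo $576$.

The theorem also has a direct meaning for the spectrum.
In degree $8k+r$ with $r=1,2$, a state of weight $h$ contributes to $\Phi$ the power $q^{h+(d-c_L)/24}$.
A sum of powers $\Delta^a$ with $3a\le k$ is determined by its terms of exponent at most $k/3$.
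The parities of the infinitely many spaces $M_{h,c_R/24}$ are therefore fixed by the finitely many with
\begin{equation}
h\le(c_L-r)/24 .
\end{equation}
In particular all of these spaces have even dimension if $c_L<r$.
This is sharp, since the sigma model on a rational $r$-dimensional torus has $c_L=d=r$ and $\Phi=1$.

We close with the coefficient left open by Corollary~\ref{cor}.
For $V_L=\bC$ and $c_R=12a$, the prediction \eqref{image} says that the Witten index of a holomorphic $N=1$ vertex operator superalgebra is divisible by $24/\gcd(24,a)$.
This is the conjecture of \cite{GJF}, and Pei has recently constructed theories attaining this value for every $a$ \cite{Pei}.
The following example shows that the prediction for this coefficient does not follow from rationality and modular invariance alone.

Take the compact boson at the radius where it is the $N=(2,2)$ minimal model with $c_L=c_R=1$.
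It has $d=0$ and $\Phi=2$.
Its left-moving current $J$, normalized by $J(z)J(0)\sim3/z^2$, has integer charges in the Neveu-Schwarz sector.
Shift the left-moving conformal vector by $L_{-1}J$, as in \cite{DM}.
This replaces $L_0$ by $L_0-J_0$ and $c_L$ by $1-12\cdot3=-35$.
The chiral algebra is still self-dual, rational and $C_2$-cofinite, but it is no longer of CFT type.
The right-moving supersymmetry and the relation between spin and statistics are unchanged.

The operator $L_0-c_L/24$ has changed by $-J_0+3/2$.
This is one unit of spectral flow, which maps the Ramond sector to itself and reverses the fermion parity.
The Ramond supertrace therefore changes only by a sign, while the degree has become $d=72$.
The new elliptic genus is $\pm2\Delta^3$, whereas \eqref{image} allows only multiples of $8\Delta^3$.
A proof of the remaining prediction must therefore use the positivity of the conformal weights, or some other hypothesis which excludes this shift.

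\end{document}
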